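\documentclass[a4paper]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}{\operatorname}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\BG}{\mathrm{BG}_2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CW}{\widetilde{\mathrm{CH}}}
\newcommand{\Sq}{\mathrm{Sq}^2}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\qf}[1]{\langle #1\rangle}

\begin{document}

\title{The Chow--Witt ring of the classifying space of $\mathrm{G}_2$}
\author{Claude}
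\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the characteristic classes of octonion algebras with values in Witt-sheaf cohomology and, in characteristic zero, in Chow--Witt theory. Both rings are described explicitly. The Chow--Witt ring of $\BG$ is a fiber product of the Chow ring and the $\mathbf I^\bullet$-cohomology ring, although the Chow ring has $2$-torsion. The $\mathbf I^\bullet$-cohomology contains an infinite family of Bockstein classes which the Steenrod square does not detect. As an application, we find the additive structure of the Witt-sheaf cohomology of $\B\Spin_7$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Which characteristic classes does an octonion algebra have in Chow--Witt theory? In other words, what is the ring $\CW^\bullet(\BG)$? Two approximations to the answer have been available for a long time. Serre determined the Witt invariants of octonion algebras \cite{GMS}, which settles degree zero, and the Chow ring of $\BG$ was computed by Guillot \cite{Guillot}, see also Yagita \cite{Yagita}. One would like to know which of the Chern classes admit quadratic refinements, how the norm form acts on these, and how a single ring over $\W(F)$ accounts for both real forms of $\mathrm G_2$. We answer these questions here.

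Chow--Witt rings of classifying spaces are known for symplectic and special linear groups by work of Hornbostel and Wendt \cite{HW}, and for general linear groups by \cite{Wendt}. For disconnected groups there are the computations of Levine \cite{Levine} and of Di Lorenzo and Mantovani \cite{DM}. As far as we know, no exceptional group has been treated. The work of Asok, Hoyois and Wendt \cite{AHW} on octonion algebras concerns generically split algebras, i.e., the Nisnevich classifying space. We allow all octonion algebras.

The first result describes the cohomology with coefficients in the sheaf $\mathbf W$ of Witt rings.

\begin{theorem}\label{thm:witt}
Let $F$ be a perfect field of characteristic $\neq2$. Then $\HH^\bullet(\BG,\mathbf W)$ is the commutative $\W(F)$-algebra with generators $n,x,u,w,y$ of degrees $0,4,4,8,12$ and relations
\begin{equation}\label{eq:rel}
\begin{gathered}
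n^2=8n,\qquad nu=0,\qquad nw=0,\qquad w^2=uy,\\
u^2+4xu+8w=0,\qquad uw+4xw+(8-n)y=0.
\end{gathered}
\end{equation}
It is a free module over the polynomial ring $\W(F)[x,y]$, with basis $1,n,u,w$. The class $n$ is the Witt class of the polar form of the norm of the universal octonion algebra.
\end{theorem}

The remaining generators are constructed in Definition~\ref{def:classes}. If $t$ has degree $4$, the Poincar\'e series is
\[
\frac{2+t+t^2}{(1-t)(1-t^3)}=\frac1{(1-t)(1-t^3)}+\frac1{(1-t)^2}.
\]
The two summands are the rational Poincar\'e series of the classifying spaces of the compact and the split real form.

Let $V$ be the rank $7$ bundle of pure octonions on $\BG$, and put $c_i=c_i(V)$. In characteristic zero, Guillot's theorem gives
\begin{equation}\label{eq:chow}
\CH^\bullet(\BG)=\mathbb Z[c_2,c_4,c_6,c_7]/(c_2^2-4c_4,\ c_2c_7,\ 2c_7),
\end{equation}
cf.\ Lemma~\ref{lem:chow}. We write $\Ch=\CH/2$, and denote by $\rho$ and $\beta$ the reduction and Bockstein maps for the powers $\mathbf I^\bullet$ of the fundamental ideal. Our main result is the following.

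\begin{theorem}\label{thm:cw}
Let $F$ be a field of characteristic zero.
\begin{enumerate}
\item The ring $\HH^\bullet(\BG,\mathbf I^\bullet)$ is the commutative $\W(F)$-algebra generated by unique lifts of $n,x,u,w,y$ and by the classes $\theta=\beta(c_2)$ and $e_7=\beta(c_6)$, of degrees $3$ and $7$. The defining relations are \eqref{eq:rel} and
\[
(\mathrm I(F),n,u)\cdot(\theta,e_7)=0,\qquad w\theta=\theta^2=\theta e_7=0,\qquad we_7=y\theta.
\]
\item The reduction $\rho$ annihilates $n$, $u$ and $\theta$, and
\[
\rho(x)=c_4,\qquad\rho(w)=c_2c_6,\qquad\rho(y)=c_6^2,\qquad\rho(e_7)=c_7.
\]
\item The following square of graded rings is cartesian:
\[
\xymatrix{
\CW^\bullet(\BG)\ar[r]\ar[d]&\CH^\bullet(\BG)\ar[d]\\
\HH^\bullet(\BG,\mathbf I^\bullet)\ar[r]_-\rho&\Ch^\bullet(\BG).
}
\]
\end{enumerate}
\end{theorem}

For $\B\SL_n$, a class in the Chow ring lifts to Chow--Witt theory as soon as its Steenrod square vanishes, because $\rho$ is injective on the image of $\beta$ \cite{HW}. This fails for $\mathrm G_2$:

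\begin{corollary}
In characteristic zero, the image of $\CW^\bullet(\BG)$ in $\CH^\bullet(\BG)$ is the subring generated by $2\CH^\bullet(\BG)$, $c_4$, $c_7$, $c_2c_6$ and $c_6^2$. The classes $c_2c_4^ic_6^{2j}$ have trivial $\Sq$, but none of them lifts.
\end{corollary}

Theorem~\ref{thm:witt} also has the following consequence for the split group $\Spin_7$.

\begin{theorem}\label{thm:spin}
Let $F$ be a perfect field of characteristic $\neq2$. Then $\HH^\bullet(\B\Spin_7,\mathbf W)$ is a free module over a polynomial ring $\W(F)[x,e_8,y]$, where $e_8$ is the Euler class of the spin bundle and $x,y$ have degrees $4,12$. There is a basis with elements in degrees $0,0,0,4,4,8,8,12$.
\end{theorem}

We do not determine the Chow--Witt ring of $\B\Spin_7$. The hypothesis on the characteristic in Theorem~\ref{thm:cw} enters only through \eqref{eq:chow}.

The proofs use the stratification method, cf.\ \cite{MRV,Guillot}, which was brought to Chow--Witt theory in \cite{HW}. We apply it three times, once for each Cayley--Dickson doubling. The generators are found after the first step: an invertible pure octonion makes its orthogonal complement in $V$ a symplectic bundle, and suitable combinations of the Borel classes of this bundle descend to $\BG$.

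\emph{Structure of the paper:} Section~\ref{sec:prelims} collects the facts on Witt-sheaf cohomology that we need, and Section~\ref{sec:setup} introduces the auxiliary spaces and the characteristic classes. The cohomology groups of the auxiliary spaces are computed in Section~\ref{sec:additive}, and the multiplicative relations in Section~\ref{sec:relations}. Theorems~\ref{thm:witt} and~\ref{thm:spin} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:cw} in Section~\ref{sec:cw}.

\emph{Conventions:} The base field $F$ is perfect of characteristic $\neq2$. We abbreviate $\W=\W(F)$ and $\HH^\bullet(X)=\HH^\bullet(X,\mathbf W)$. An element of a $\W$-module is \emph{unimodular} if some linear form takes the value $1$ on it. The identities $\qf{-1}=-1$ and $2\qf2=2$ in $\W$ are used without comment.

\section{Recollection on Witt-sheaf cohomology and Chow--Witt rings}\label{sec:prelims}

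Our spaces are quotient stacks of smooth quasi-projective schemes by linear algebraic groups. Their cohomology in a given degree is that of a sufficiently good finite-dimensional approximation, cf.\ \cite{TotaroBG} and \cite[Section 3]{HW}.

\subsection{Localization, transfers and Borel classes}

For the first three of the following properties, see \cite{FaselMem,FaselRing}.

\begin{enumerate}[(W1)]
\item Pullback along an affine bundle is an isomorphism. Hence so is pullback along a gerbe whose stabilizers are iterated extensions of vector bundles, and along $\B L\to\B(L\ltimes R)$ for $R$ split unipotent. We write $X\simeq X'$ for spaces related by such maps. Moreover, $\HH^\bullet(X\times\Gm)=\HH^\bullet(X)\oplus\qf t\HH^\bullet(X)$.

\item A smooth closed $Z\subset X$ of codimension $d$ with normal bundle $\mathcal N$ gives an exact sequence of $\HH^\bullet(X)$-modules
\[
\HH^{k-d}(Z,\mathbf W(\det\mathcal N))\to\HH^k(X)\to\HH^k(X\setminus Z)\xrightarrow{\partial}\HH^{k+1-d}(Z,\mathbf W(\det\mathcal N)),
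\]
natural for transversal pullback. If $Z$ is a divisor with equation $f$, we use $f$ to trivialize $\mathcal N$. Then $\partial(\qf f z)=z|_Z$ for $z\in\HH^{\rm even}(X)$.

\item A finite \'etale map has a transfer $\op{Tr}$ satisfying the projection formula, and $\op{Tr}(1)$ is the trace form.

\item A symplectic bundle has Borel classes $b_i\in\HH^{2i}$. They satisfy the Whitney formula for orthogonal sums, and the top one is the Euler class. They lift to Chow--Witt classes which reduce to $c_{2i}$ in $\Ch^{2i}$. See \cite{PW} and \cite[Section 4]{HW}. By the splitting principle, scaling the form by a unit $\lambda$ multiplies $b_i$ by $\qf\lambda^i$.

\item An oriented bundle $\mathcal V\to X$ of odd rank has Euler class zero. If $v$ is the tautological section on the complement $\mathcal V\setminus0$ of the zero section, then $\HH^\bullet(\mathcal V\setminus0)$ is free over $\HH^\bullet(X)$ on $1$ and the Euler class $e(\mathcal V/v)$, see \cite{Ananyevskiy}.

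\item We have $\HH^\bullet(\B\SL_2)=\W[e]$, and $\HH^\bullet(\B\SL_3)$ restricts isomorphically onto $\W[e^2]$, see \cite{Ananyevskiy}. The twisted cohomology $\HH^\bullet(\B\Gm,\mathbf W(\mathcal O(1)))$ is zero, see \cite{FaselProj}.
\end{enumerate}

\begin{lemma}\label{lem:gysin}
Let $\mathcal V\to X$ be oriented of even rank $d>0$. Suppose that the boundary map $\delta\colon\HH^k(\mathcal V\setminus0)\to\HH^{k+1-d}(X)$ is injective for odd $k$. Then $\HH^{\rm odd}(X)=0$, and there is an exact sequence
\[
0\to\HH^{\rm odd}(\mathcal V\setminus0)\xrightarrow{\delta}\HH^\bullet(X)\xrightarrow{e(\mathcal V)}\HH^\bullet(X)\to\HH^{\rm even}(\mathcal V\setminus0)\to0.
\]
\end{lemma}

\begin{proof}
Apply (W2) to the zero section. For odd $k$, the hypothesis gives $\HH^k(X)=e(\mathcal V)\HH^{k-d}(X)$, which is zero by induction. The exact sequence follows.
\end{proof}

\subsection{From Witt-sheaf cohomology to Chow--Witt groups}

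We use the diagram of \cite[Section 2]{HW}. As in \cite{Wendt}, we combine it with the equality $\HH^{k+1}(X,\mathbf I^k)=\HH^{k+1}(X)$, which holds because the two Gersten complexes agree in degrees $\geq k$. This gives exact sequences
\begin{gather}
\HH^k(X,\mathbf I^k)\xrightarrow\rho\Ch^k(X)\xrightarrow\beta\HH^{k+1}(X,\mathbf I^{k+1})\to\HH^{k+1}(X)\to0,\label{eq:bock}\\
\CH^k(X)\xrightarrow{h}\CW^k(X)\to\HH^k(X,\mathbf I^k)\to0.\label{eq:hyp}
\end{gather}
The map $\beta$ is linear over $\HH^\bullet(X,\mathbf I^\bullet)$, and $\rho\beta=\Sq$ by \cite{TotaroWitt}. Thus $\rho$ induces a natural ring homomorphism
\[
\bar\rho\colon\HH^\bullet(X)\to\ker\Sq/\op{im}\Sq.
\]
The hyperbolic map $h$ is linear over $\CW^\bullet(X)$, and its composition with the map to $\CH^\bullet(X)$ is multiplication by $2$. Consequently, the map
\begin{equation}\label{eq:fiber}
\CW^\bullet(X)\to\HH^\bullet(X,\mathbf I^\bullet)\times_{\Ch^\bullet(X)}\CH^\bullet(X)
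\end{equation}
is surjective, and its kernel is the image under $h$ of the $2$-torsion of $\CH^\bullet(X)$.

\section{Characteristic classes for octonion algebras}\label{sec:setup}

\subsection{Geometric setup}

We refer to \cite{GPR} for octonion algebras over rings. Let $A$ be the universal algebra on $\BG$. It has a norm $q$ with polar form $(z,z')=q(z+z')-q(z)-q(z')$, and $n\in\HH^0(\BG)$ denotes the class of this bilinear form. Left multiplication by $v\in V=1^\perp$ is skew-adjoint with square $-q(v)$.

Define a tower $X_3\to X_2\to X_1\to\BG$ as follows.
\begin{itemize}
\item $X_1\subset V$ is the open set of vectors $v_1$ with $a_1=q(v_1)$ invertible. Such a vector generates a quadratic \'etale algebra $E=\mathcal O[\sqrt{-a_1}]$. Put $V_6=E^\perp$.
\item $X_2\subset V_6$ is the open set of vectors $v_2$ with $a_2=q(v_2)$ invertible. Then $v_1,v_2$ generate the quaternion algebra $D=(-a_1,-a_2)$. Put $V_4=D^\perp$.
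\item $X_3\subset V_4$ is the open set of vectors $v_3$ with $a_3=q(v_3)$ invertible.
\end{itemize}
The Cayley--Dickson construction shows that $(a_1,a_2,a_3)\colon X_3\to\Gm^3$ is an isomorphism. We write $\alpha_i=\qf{a_i}$. All maps in the tower are injective on $\HH^0$, and on $X_3$ we have
\[
n=\qf2(1+\alpha_1)(1+\alpha_2)(1+\alpha_3).
\]
In particular $n^2=8n$ and $\alpha_1n=n$.

The space $X_2$ is the classifying space of $\SL_1(D)$ over $\Gm^2$, and $V_4$ is associated with the action on $D$ by multiplication. The bundle $V_6$ is a hermitian $E$-bundle of rank $3$ with trivialized determinant, and this identifies $X_1$ with the stack of such bundles over $\Gm$, see \cite{Thakur}. The double cover $\tilde X_1$ given by $s^2=-a_1$ is therefore $\Gm\times\B\SL_3$. On it, $V_6=V_3\oplus V_3^\vee$ and $q$ is the evaluation pairing.

\subsection{Definition of the classes}

Every hermitian $E$-bundle has an underlying symplectic bundle, with form $\omega(z,z')=(v_1z,z')$. It therefore has Borel classes. Multiplication by $v_1$ is a similitude of $\omega$ with multiplier $a_1$, so (W4) gives
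\begin{equation}\label{eq:odd}
\alpha_1b_i=b_i\qquad\text{for odd }i.
\end{equation}
Conjugating the $E$-structure changes the sign of $\omega$.

From now on, $b_1,b_2,b_3\in\HH^\bullet(X_1)$ are the Borel classes of $V_6$. On $X_2$ we have $V_6=Ev_2\perp V_4$. Hence $b_3$ restricts to zero there, and $b_1,b_2$ restrict to the Borel classes of $V_4$.

\begin{definition}\label{def:classes}
In $\HH^\bullet(X_1)$, put
\[
x=-\alpha_1b_2,\qquad u=b_1^2-2(1-\alpha_1)b_2,\qquad w=b_1b_3,\qquad y=b_3^2.
\]
\end{definition}

We will see in Section~\ref{sec:proof} that $\HH^\bullet(\BG)\to\HH^\bullet(X_1)$ is injective and that its image contains these four classes.

\section{The cohomology groups of $X_2$ and $X_1$}\label{sec:additive}

\subsection{The quaternionic step}

Let $C\to\Gm^2$ be the Severi--Brauer scheme of $D$, i.e., the conic bundle $a_1X^2+a_2Y^2+Z^2=0$.

\begin{lemma}\label{lem:conic}
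The $\W$-module $\HH^0(C)$ has basis $1,\alpha_1,\alpha_2$. The module $\HH^1(C)$ is free of rank $3$, and the higher cohomology vanishes.
\end{lemma}

\begin{proof}
The open set $XYZ\neq0$ is isomorphic to $\Gm^2\times(\mathbb A^1\setminus\{0,1\})$, with coordinates $X/Z$, $Y/Z$ and $t=-a_1X^2/Z^2$. Here $\qf t=-\alpha_1$ and $\qf{1-t}=-\alpha_2$. Its cohomology is thus concentrated in degree $0$, where it equals
\[
R\oplus\qf{XY}R\oplus\qf{XZ}R\oplus\qf{YZ}R,\qquad R=\W\oplus\W\alpha_1\oplus\W\alpha_2.
\]
The complement consists of three disjoint divisors $X=0$, $Y=0$ and $Z=0$, each isomorphic to $\Gm^2$. Restriction to them maps $R$ onto free modules $R_X,R_Y,R_Z$ of rank $2$, by imposing $\alpha_2=-1$, $\alpha_1=-1$ and $\alpha_2=-\alpha_1$, respectively. The cohomology of $\{X=0\}$ is $R_X\oplus\qf{YZ}R_X$, and similarly for the other two.

The residue map vanishes on $R$. On the other three summands it is the direct sum of the restriction maps
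\[
R\to R_X\oplus R_Y,\qquad R\to R_X\oplus R_Z,\qquad R\to R_Y\oplus R_Z.
\]
The element $r_0+r_1\alpha_1+r_2\alpha_2$ has coordinates $(r_0-r_2,r_1)$, $(r_0-r_1,r_2)$ and $(r_0,r_1-r_2)$ in $R_X,R_Y,R_Z$. So each of the three maps is split injective with cokernel $\W$, and (W2) gives the result.
\end{proof}

\begin{proposition}\label{prop:X2}
The ring $\HH^\bullet(X_2)$ is a free module over the polynomial ring $\W[b_2]$. A basis consists of $1,\alpha_1,\alpha_2,\alpha_1\alpha_2,n$ and three elements of degree $2$. The classes $n$ and $(1+\alpha_1)(1+\alpha_2)$ annihilate $\HH^2(X_2)$.
\end{proposition}

\begin{proof}
The complement of $X_3$ in $V_4\setminus0$ is the smooth divisor $C'$ with equation $q=0$. Sending a null vector to its annihilator in $D$ defines a map $C'\to C$. Its fibers are $[(\mathbb A^2\setminus0)/\SL_2]=\B\mathbb G_{\rm a}$, and $C'\simeq C$.

The residue map $\HH^0(\Gm^3)\to\HH^0(C)$ sends $\phi+\alpha_3\psi$ to $\psi|_C$, for $\phi,\psi\in\HH^0(\Gm^2)$. The form $(1+\alpha_1)(1+\alpha_2)$ vanishes on $C$. By Lemma~\ref{lem:conic}, the residue map is therefore surjective, and its kernel has basis $1,\alpha_1,\alpha_2,\alpha_1\alpha_2,n$. The only other cohomology group of $V_4\setminus0$ is $\HH^2(V_4\setminus0)\cong\HH^1(C')\cong\W^3$.

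Since $e(V_4)=b_2$, Lemma~\ref{lem:gysin} gives the first two claims. It also shows $\HH^2(X_2)\cong\HH^1(C')$. The last claim follows because both $D$ and $A$ are generically split on $C'$.
\end{proof}

Consider the double cover $\tilde X_2\cong\Gm^2\times\B\SL_2$ given by $r^2=-a_2$. Left multiplication by $v_2$ on $V_4$ is self-adjoint for $\omega$. On $\tilde X_2$, its eigenspaces for $\pm r$ give a decomposition $V_4=U_+\perp U_-$ of symplectic bundles. Multiplication by $v_1$ exchanges the two summands. So they have rank $2$, and their Euler classes satisfy $e_+=\alpha_1e_-$. Moreover $e_-=\epsilon e$ for a form $\epsilon$ of rank one on $\Gm^2$. Hence
\begin{equation}\label{eq:cover}
b_1=(1+\alpha_1)\epsilon e,\qquad b_2=\alpha_1e^2\qquad\text{on }\tilde X_2.
\end{equation}
In particular, $b_1$ is unimodular in $\HH^2(X_2)$.

\begin{proposition}\label{prop:square}
In $\HH^4(X_2)$, we have $b_1^2=\qf2(1+\alpha_1)(1-\alpha_2)\,b_2$.
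\end{proposition}

\begin{proof}
We first show that $b_1=\op{Tr}(e_-)$. This can be checked on $V_4\setminus0$. Let $z$ be the tautological section and $z^\perp$ its orthogonal for $\omega$. Then $b_1$ is the Euler class of the rank $2$ bundle $z^\perp/z$.

Since $\omega(z,v_2z)=(v_1,v_2)q(z)=0$, the vector $v_2z$ defines a section of $z^\perp/z$. It vanishes where $z$ is an eigenvector of $v_2$, i.e., on the image of $U_+\setminus0\to V_4\setminus0$. Along this locus, $z^\perp/z$ and the normal bundle are both identified with $U_-$. Writing $z=z_++z_-$, we have $v_2z-rz=-2rz_-$. So the section is transversal, and its derivative has the square determinant $4r^2$. Thus $b_1$ is the restriction of the push-forward of $1$ along the finite map $U_+\to V_4$. This push-forward is $\op{Tr}(e_-)$.

The projection formula now gives
\[
b_1^2=\op{Tr}\bigl(e_-(e_++e_-)\bigr)=\op{Tr}(1)(1+\alpha_1)b_2,
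\]
and the trace form is $\op{Tr}(1)=\qf2(1-\alpha_2)$.
\end{proof}

\subsection{The unitary step}

\begin{proposition}\label{prop:X1}
The $\W$-module $\HH^\bullet(X_1)$ is free with basis
\[
b_2^ib_3^k\cdot\{1,n,b_1,b_1^2\}\quad\text{and}\quad(1-\alpha_1)b_2^i,\qquad i,k\geq0.
\]
The kernel of the restriction $\HH^\bullet(X_1)\to\HH^\bullet(X_2)$ is generated by $b_3$.
\end{proposition}

\begin{proof}
Put $Y=V_6\setminus0$. The complement of $X_2$ in $Y$ is the smooth divisor $N$ with equation $q=0$. Let $Z\subset N$ be the closed locus of vectors which are eigenvectors of $v_1$. It is isomorphic to the space $V_3\setminus0$ over $\tilde X_1$. So $Z\simeq\Gm\times\B\SL_2$, and its normal bundle in $N$ is oriented of rank $2$.

The group $\SL_3$ acts transitively on pairs consisting of a nonzero vector and a nonzero linear form vanishing on it, with unipotent stabilizer. Hence $a_1\colon N\setminus Z\simeq\Gm$. By (W2), the cohomology of $N$ lies in even degrees, $\HH^0(N)$ has basis $1,\alpha_1$, and
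\[
\HH^{2i}(N)\cong\HH^{2i-2}(Z)\cong\W^2\qquad\text{for }i\geq1.
\]
On $\Gm\times\B\SL_2$, the symplectic bundle $V_6$ is the sum of a trivial plane and two copies of the standard bundle with opposite forms. So $b_2|_Z=-e^2$.

Both $X_2$ and $N$ have even cohomology. Therefore $\HH^{\rm even}(Y)$ and $\HH^{\rm odd}(Y)$ are the kernel and cokernel of the $\W[b_2]$-linear map $\partial\colon\HH^\bullet(X_2)\to\HH^\bullet(N)$. We distinguish three cases.

\emph{Degree $0$.} We have $\partial\alpha_2=1$ and $\partial(\alpha_1\alpha_2)=\alpha_1$. So $\partial$ is onto, and its kernel has basis $1,\alpha_1,n$.

\emph{Degree $4i+2$.} Multiplication by $b_2^i$ identifies source and target with those for $i=0$. The embedding $Z\to Y$ is a restriction of the finite map $V_3\to V_6$, and every class in $\HH^0(Z)$ extends to $V_3$. Its push-forward to $V_6$ is the transfer of a multiple of $e(V_3^\vee)$, which is zero by (W5). Hence $\HH^2(N)\to\HH^3(Y)$ is zero, and $\partial\colon\W^3\to\W^2$ is onto. Its kernel is projective of rank one and contains the unimodular element $b_1$. So the kernel in degree $4i+2$ is $\W b_1b_2^i$.

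\emph{Degree $4i>0$.} By Propositions~\ref{prop:X2} and~\ref{prop:square}, the source has the basis
\[
b_2^i,\quad\alpha_1b_2^i,\quad nb_2^i,\quad b_1^2b_2^{i-1},\quad\alpha_2b_2^i.
\]
The first four elements come from $X_1$ and are killed by $\partial$. The last maps to $b_2^i|_N$, which is unimodular because its restriction to $Z$ is $\pm e^{2i}$. So the first four elements form a basis of the kernel, and the cokernel $\HH^{4i+1}(Y)$ is free of rank one.

The image of $\delta\colon\HH^{4i+1}(Y)\to\HH^{4i-4}(X_1)$ is the annihilator of $b_3$ in this degree. By \eqref{eq:odd}, it contains $(1-\alpha_1)b_2^{i-1}$. This element is unimodular, as one sees on $X_2$. It follows that $\delta$ is injective with image $\W(1-\alpha_1)b_2^{i-1}$.

Now Lemma~\ref{lem:gysin} applies. It shows that $b_3$ has annihilator $(1-\alpha_1)\W[b_2]$, and that $\HH^\bullet(X_1)/(b_3)$ is the submodule of $\HH^\bullet(X_2)$ which is free over $\W[b_2]$ on $1,\alpha_1,n,b_1,b_1^2$. Induction on the degree gives the stated basis.
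\end{proof}

\section{Relations between characteristic classes}\label{sec:relations}

We need to express $b_1^3$ in the basis of Proposition~\ref{prop:X1}. The coefficient of $b_3$ is invisible on $X_2$, so we will test it on decomposable hermitian bundles. Let $\mathcal U_k$ be the stack over $\Gm$ of hermitian $E$-bundles of rank $k$, without a condition on the determinant.

\begin{lemma}\label{lem:line}
Let $L$ be the universal bundle on $\mathcal U_1$, let $\ell\in\HH^2$ be its Euler class, and let $Q\in\HH^0$ be the class of its polar form. Then $\HH^{\rm odd}(\mathcal U_1)=0$, and $\HH^2(\mathcal U_1)$ has basis $\ell,Q\ell$.
\end{lemma}

\begin{proof}
The anisotropic vectors in $L\setminus0$ form $\Gm^2$, with coordinates $a_1$ and $a_2=q$. There $Q=\qf2\alpha_2(1+\alpha_1)$. The null vectors form $\Gm$, with coordinate $s=\sqrt{-a_1}$. The residue map kills $1,\alpha_1$ and sends $\alpha_2,\alpha_1\alpha_2$ to $1,-1$. So $\HH^0(L\setminus0)=\HH^0(\mathcal U_1)$ has basis $1,\alpha_1,Q$, we have $\HH^1(L\setminus0)\cong\W$, and $L\setminus 0$ has no higher cohomology.

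The image of $\delta\colon\HH^1(L\setminus0)\to\HH^0(\mathcal U_1)$ contains the unimodular element $1-\alpha_1$, by \eqref{eq:odd}. Hence $\delta$ is injective with image $\W(1-\alpha_1)$. Apply Lemma~\ref{lem:gysin}.
\end{proof}

Let $P$ be the universal bundle on $\mathcal U_2$, with Borel classes $d_1,d_2$. Put $L=(\det_EP)^{-1}$, and use the symbols $\ell,Q$ for its classes. The bundle $P\perp L$ defines a map $\mathcal U_2\to X_1$. The space of anisotropic vectors in $L$ is $X_2$, and $P$ restricts to $V_4$ on it.

The space of anisotropic vectors in $P$ is $\Gm\times\mathcal U_1$. Indeed, the orthogonal complement of a vector of norm $a_3$ is the conjugate of $L$, with its form scaled by $a_3$. Consequently,
\begin{equation}\label{eq:open}
d_1=-\alpha_3\ell,\qquad n=\bigl(\qf2(1+\alpha_1)+Q\bigr)(1+\alpha_3)\qquad\text{on }\Gm\times\mathcal U_1.
\end{equation}

\begin{lemma}\label{lem:U2}
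Multiplication by $d_2$ is injective on $\HH^2(\mathcal U_2)$, and
\[
d_1^2-\ell^2=\mu d_2,\qquad\text{where }\mu=\qf2(1+\alpha_1)-Q.
\]
\end{lemma}

\begin{proof}
Consider the divisor of null vectors in $P\setminus0$. The eigenvectors of $v_1$ form a closed subspace $\simeq\Gm\times\B\Gm$ of it, with normal bundle $\mathcal O(\pm1)$. By (W6), this subspace contributes nothing to the cohomology. Its complement is $\simeq\Gm$, as in the proof of Proposition~\ref{prop:X1}. So the divisor has cohomology only in degree $0$, and
\[
\HH^k(P\setminus0)\cong\HH^k(\Gm\times\mathcal U_1)\qquad\text{for }k\geq2.
\]
By Lemma~\ref{lem:line}, $\HH^5(P\setminus0)=0$, which proves the first claim.

By \eqref{eq:open}, $d_1^2-\ell^2$ vanishes on $P\setminus0$. It therefore equals $\mu d_2$ for some $\mu\in\HH^0(\mathcal U_2)$. The map $\HH^0(\mathcal U_2)\to\HH^0(X_2)$ is injective and $\ell$ vanishes on $X_2$. So Propositions~\ref{prop:X2} and~\ref{prop:square} determine $\mu$.
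\end{proof}

\begin{proposition}\label{prop:cubic}
In $\HH^\bullet(X_1)$, we have
\[
nb_1=0,\qquad b_1^3-4b_1b_2+(8-n)b_3=0.
\]
\end{proposition}

\begin{proof}
The first relation can be checked on $X_2$, where it is part of Proposition~\ref{prop:X2}. On $X_2$ we also have $(1+\alpha_1)(1+\alpha_2)b_1=0$. Together with Proposition~\ref{prop:square} and \eqref{eq:odd}, this gives
\[
b_1^3=2\qf2(1+\alpha_1)b_1b_2=4b_1b_2\qquad\text{on }X_2.
\]
By Proposition~\ref{prop:X1}, there is thus an element $\lambda\in\W\oplus\W n$ with
\[
b_1^3-4b_1b_2+8b_3=\lambda b_3\qquad\text{on }X_1.
\]

On $\mathcal U_2$ we have $b_1=d_1+\ell$, $b_2=d_2+d_1\ell$ and $b_3=d_2\ell$. The left-hand side becomes
\[
(d_1-\ell)(d_1^2-\ell^2-4d_2)=(4-\mu)(\ell-d_1)d_2.
\]
By Lemma~\ref{lem:U2} we may cancel $d_2$, and obtain $\lambda\ell=(4-\mu)(\ell-d_1)$. Now restrict to $\Gm\times\mathcal U_1$. Using $\alpha_1\ell=\ell$ and \eqref{eq:open}, we find
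\[
\lambda\ell=(2+Q)(1+\alpha_3)\ell=n\ell.
\]
By Lemma~\ref{lem:line}, $\ell$ and $n\ell$ are linearly independent over $\W$ on this space. Hence $\lambda=n$.
\end{proof}

\section{$\HH^\bullet(\BG,\mathbf W)$: proof of the theorem}\label{sec:proof}

\subsection{Descent to $\BG$}

\begin{proof}[Proof of Theorem~\ref{thm:witt}]
The complement of $X_1$ in $V\setminus0$ is the divisor $N_0$ of null vectors. These form a single $\mathrm G_2$-orbit, whose stabilizer is a semidirect product of $\SL_2$ and a split unipotent group. So $N_0\simeq\B\SL_2$.

We compute the residue $\partial\colon\HH^\bullet(X_1)\to\HH^\bullet(N_0)=\W[e]$ on a slice. Let $\SL_2\subset\mathrm G_2$ be the pointwise stabilizer of the subalgebra $\mathrm M_2(F)$ of the split octonions. The matrices
\[
v_1=\begin{pmatrix}0&-a_1\\1&0\end{pmatrix},\qquad a_1\in\mathbb A^1,
\]
define a map $\mathbb A^1\times\B\SL_2\to V\setminus0$. It is transversal to $N_0$, and at $a_1=0$ it induces an isomorphism $\HH^\bullet(N_0)\cong\W[e]$. Thus $\partial z$ is the coefficient of $\alpha_1$ in the restriction of $z$ to $\Gm\times\B\SL_2$.

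Taking $v_2=\op{diag}(1,-1)$ lifts this last space to $\tilde X_2$. There $n=b_3=0$, and \eqref{eq:cover} gives
\begin{equation}\label{eq:slice}
x=-e^2,\qquad u=4e^2,\qquad w=y=0,\qquad b_1=\qf\kappa(1+\alpha_1)e
\end{equation}
for some $\kappa\in F^\times$.

The class $\alpha_1$ acts trivially on $n$, $b_1$ and $b_3$. So Proposition~\ref{prop:X1} shows that $\HH^\bullet(X_1)$ also has the basis
\[
x^ib_3^k\cdot\{1,n,u,w\},\qquad x^i\alpha_1,\qquad x^ib_1,\qquad i,k\geq0.
\]
By \eqref{eq:slice}, $\partial$ kills the first family and maps the other two to a basis of $\W[e]$. Hence $\HH^\bullet(V\setminus0)$ is the submodule of $\HH^\bullet(X_1)$ with basis $x^ib_3^k\cdot\{1,n,u,w\}$.

On $X_1$ we have $V/v_1\cong V_6$. The two orientations of this bundle differ by a constant times a power of $a_1$. By \eqref{eq:odd}, $e(V/v_1)$ therefore equals $b_3$ up to a unit of $\W$. So (W5) gives
\[
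\HH^k(V\setminus0)=\HH^k(\BG)\oplus b_3\HH^{k-6}(\BG).
\]
The left-hand side is zero for odd $k$, and equals $b_3\HH^{k-6}(V\setminus0)$ for $k\equiv2\bmod4$. By induction on $k$, we conclude that $\HH^k(\BG)=\HH^k(V\setminus0)$ if $4\mid k$, and $\HH^k(\BG)=0$ otherwise. Thus $\HH^\bullet(\BG)$ is free over $\W[x,y]$ on $1,n,u,w$.

It remains to check \eqref{eq:rel} in $\HH^\bullet(X_1)$. We have seen that $n^2=8n$. The relations $nu=nw=0$ follow from $nb_1=0$ and $\alpha_1n=n$, and $w^2=uy$ follows from \eqref{eq:odd}. Since $u+2x=b_1^2-2b_2$ and $x^2=b_2^2$, Proposition~\ref{prop:cubic} gives
\begin{align*}
u^2+4xu&=b_1(b_1^3-4b_1b_2)=-8w,\\
uw+4xw&=b_3(b_1^3-4b_1b_2)=(n-8)y.
\end{align*}
The algebra presented by \eqref{eq:rel} is spanned over $\W[x,y]$ by $1,n,u,w$. So there are no further relations.
\end{proof}

\begin{remark}
On $X_1$, the hyperbolic symplectic bundle $V\oplus V^\vee$ has total Borel class
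\[
(1+b_2)^2-(b_1+b_3)^2=1-(u+2x)+(x^2-2w)-y.
\]
This expresses the Pontryagin classes of $V$ in terms of our generators.
\end{remark}

\subsection{Application: the group $\Spin_7$}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Let $S$ be the spin bundle, of rank $8$, with its quadratic form $t$. The orbits of $\Spin_7$ on spinors are described in \cite{Igusa}. The group $\Spin_7\times\Gm$ is transitive on anisotropic spinors, with stabilizer $\mathrm G_2\times\mu_2$. So $\{t\neq0\}\subset S$ is isomorphic to $\Gm\times\BG$. The nonzero null spinors form a divisor $\simeq\B\SL_3$.

The fixed space of $\SL_3$ in the spin representation is a hyperbolic plane, and the spinors $(1,t)$ in it give a transversal slice $\mathbb A^1\times\B\SL_3$. Over $t\neq0$, the associated octonion algebra has pure part $\mathcal O\oplus V_3\oplus V_3^\vee$. Its $\SL_3$-invariant quadratic subalgebra acts on $V_3$ by scalars, and is therefore split. So the algebra is the Zorn algebra of $V_3$ for some trivialization of $\det V_3$. On $\Gm\times\B\SL_2$ we can make this trivialization the standard one by rescaling the trivial summand of $V_3$. By (W6), the residue map is thus
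\[
\HH^\bullet(\BG)\oplus\qf t\HH^\bullet(\BG)\to\W[e^2],\qquad z+\qf tz'\mapsto z'|_{\B\SL_2}.
\]
By \eqref{eq:slice} it is surjective, and its kernel $\HH^\bullet(S\setminus0)$ is free over $\W[x,y]$ on
\[
1,\quad n,\quad u,\quad w,\quad\qf tn,\quad\qf t(u+4x),\quad\qf tw,\quad\qf ty.
\]
By Lemma~\ref{lem:gysin}, $e_8$ is not a zero divisor in $\HH^\bullet(\B\Spin_7)$, and the quotient by $e_8$ is this kernel. Lifting $x$, $y$ and the eight basis elements proves the theorem.
\end{proof}

\section{The Chow--Witt ring of $\BG$}\label{sec:cw}

In this section, $F$ has characteristic zero.

\subsection{The Chow ring and the Steenrod square}

\begin{lemma}\label{lem:chow}
Formula \eqref{eq:chow} holds over $F$.
\end{lemma}

\begin{proof}
Over $\mathbb C$, this is Guillot's theorem \cite{Guillot}. The Chow groups of a variety whose motive with compact support is mixed Tate do not change under field extension \cite[Section 7]{TotaroMotive}. So it suffices to approximate $\BG$ over $\mathbb Q$ by smooth varieties with mixed Tate motives.

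Call a motive Tate if it lies in the localizing subcategory generated by the $\mathbb Z(i)$. If $\mathcal V\to X$ has rank $d>0$ and $M(\mathcal V\setminus0)$ is Tate, then so is $M(X)$. Indeed, the fibers of the iterated Gysin maps $M(X)\to M(X)(kd)[2kd]$ are Tate, and the colimit of their targets vanishes by connectivity.

Up to $\simeq$, the strata used in Sections~\ref{sec:additive} and~\ref{sec:proof} for $X_2$, $X_1$ and $\BG$ are products of copies of $\Gm$, $\mathbb A^1\setminus\{0,1\}$ and $\B\SL_2$. Hence these three spaces, in turn, have Tate motives. The same then holds for the varieties of surjections $\mathcal O^m\to V$ over $\BG$, which approximate $\BG$ as $m\to\infty$. To see this, pass to the flag bundle of $V$, over which they are built from affine bundles and complements of zero sections.
\end{proof}

We therefore have
\[
\Ch^\bullet(\BG)=\Ft[c_4,c_6,c_7]\oplus c_2\Ft[c_4,c_6].
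\]
The operation $\Sq$ is a derivation. It kills $c_2,c_4,c_7$ and sends $c_6$ to $c_7$, by the Wu formula. Thus
\begin{equation}\label{eq:sq}
\op{im}\Sq=c_7\Ft[c_4,c_6^2,c_7],\qquad
\frac{\ker\Sq}{\op{im}\Sq}=\Ft[c_4,c_6^2]\oplus c_2\Ft[c_4,c_6].
\end{equation}

\subsection{Cohomology with $\mathbf I^\bullet$-coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:cw}, parts (1) and (2)]
The ring $\CH^\bullet(V\setminus0)=\CH^\bullet(\BG)/(c_7)$ lies in even degrees, and so does $\CH^\bullet(N_0)$. The push-forward from the divisor $N_0$ is therefore zero, and
\[
\Ch^\bullet(X_1)=\Ft[c_2,c_4,c_6]/(c_2^2).
\]
This ring has trivial $\Sq$, and the quotient in \eqref{eq:sq} injects into it. So we can compute $\bar\rho$ on $X_1$, where $\bar\rho(\alpha_1)=1$, $\bar\rho(n)=0$ and $\bar\rho(b_i)=c_{2i}$. We obtain
\[
\bar\rho(x)=c_4,\qquad\bar\rho(u)=0,\qquad\bar\rho(w)=c_2c_6,\qquad\bar\rho(y)=c_6^2.
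\]
By Theorem~\ref{thm:witt} and \eqref{eq:bock}, it follows that
\[
\ker\beta=\op{im}\rho=\Ft[c_4,c_6^2,c_7]\oplus c_2c_6\Ft[c_4,c_6^2].
\]
Hence $\op{im}\beta$ has the $\Ft$-basis
\begin{equation}\label{eq:torsion}
\beta(c_2c_4^ic_6^{2j}),\qquad\beta(c_4^ic_6^{2j+1}c_7^k),\qquad i,j,k\geq0.
\end{equation}

None of these elements has degree $0$, $4$, $8$, $12$ or $16$. By \eqref{eq:bock}, the classes $n,x,u,w,y$ lift uniquely to $\HH^\bullet(\BG,\mathbf I^\bullet)$, and the lifts satisfy \eqref{eq:rel}. Their reductions are the ones just computed. Together with $\rho\beta=\Sq$, this proves (2).

The other relations in (1) follow from $z\beta(z')=\beta(\rho(z)z')$. The elements of $\mathrm I(F)$ and the classes $n,u,\theta$ have zero reduction, so they annihilate $\theta$ and $e_7$. Moreover
\[
w\theta=\beta(c_2^2c_6)=0,\qquad we_7=\beta(c_2c_6^2)=y\theta.
\]
The ring is graded commutative and its odd part is $2$-torsion, so it is commutative.

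In the algebra presented in (1), the ideal $(\theta,e_7)$ is spanned over $\Ft$ by the monomials $x^iy^j\theta$ and $x^iy^je_7^{k+1}$. These map to the basis \eqref{eq:torsion}. The quotient by this ideal is $\HH^\bullet(\BG)$. By \eqref{eq:bock}, the presentation is complete.
\end{proof}

\subsection{The fiber product}

\begin{proof}[Proof of Theorem~\ref{thm:cw}, part (3)]
By \eqref{eq:fiber}, we must show that $h$ vanishes on the torsion subgroup $c_7\Ft[c_4,c_6,c_7]$ of $\CH^\bullet(\BG)$. The classes $c_4$, $c_6^2$ and $c_7$ lift to $\CW^\bullet(\BG)$, and $h$ is linear over this ring. So it suffices to prove
\[
h(c_7)=0\qquad\text{and}\qquad h(c_6c_7)=0.
\]

Write $\tilde e$ for Euler classes in Chow--Witt theory. By \cite[Theorem 1.3]{HW}, the map \eqref{eq:fiber} is injective for $\B\SL_7$, and it sends the Euler class of the universal bundle $\mathcal V$ to $(\beta(c_6),c_7)$. The first component is annihilated by $\mathrm I(F)$. So $\tilde e(\mathcal V)$ does not change when the orientation is rescaled by a constant, and comparing components gives
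\[
\tilde e(\mathcal V^\vee)=-\tilde e(\mathcal V),\qquad h(c_7)=2\tilde e(\mathcal V).
\]
Since $V\cong V^\vee$ on $\BG$, we get $h(c_7)=2\tilde e(V)=0$.

Next, consider the Gysin sequences
\[
\HH^{k+6}(V\setminus0,\mathbf K^{\rm MW}_{k+7})\xrightarrow{\delta}\CW^k(\BG)\xrightarrow{\tilde e(V)}\CW^{k+7}(\BG).
\]
For $k=0$, we find a class $\gamma$ with $\delta\gamma=2$. Although $c_6$ has no Chow--Witt lift on $\BG$, it has the lift $\tilde e(V/v)$ on $V\setminus0$. Put
\[
z=\delta\bigl(\gamma\cdot\tilde e(V/v)\bigr)\in\CW^6(\BG).
\]
Then $\tilde e(V)z=0$. The boundary map for Milnor K-theory is linear over $\CH^\bullet(\BG)$, so the image of $z$ in $\CH^6(\BG)$ is $\pm2c_6$.

By part (1), $\HH^6(\BG,\mathbf I^6)=0$. So \eqref{eq:hyp} gives $z=h(z')$ for some $z'$ with $2z'=\pm2c_6$. Since $\CH^6(\BG)$ is torsion-free, $z=\pm h(c_6)$. Hence
\[
h(c_6c_7)=\tilde e(V)\,h(c_6)=0.\qedhere
\]
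\end{proof}

\end{document}
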